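\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bB}{\mathbb{B}_{q,t}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}
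\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title{Characters of Irreducible Elliptic Hall Algebra\\ Representations From DAHA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The irreducible lowest weight modules $L(\psi)$ of the (shifted) elliptic Hall algebra are indexed by rational functions $\psi$. For generic parameters $q,t$ we compute the characters of all of them. Every weight multiplicity is an explicit finite alternating sum of values of Kazhdan-Lusztig polynomials of a symmetric group, multiplied by numbers of tuples of partitions. The proof shows that $L(\psi)$ is, weight space by weight space, a limit of irreducible modules over double affine Hecke algebras (DAHA). The same formula holds for the shifted affine Yangian of $\gl_1$ and for the shifted quantum toroidal algebras of all $\gl_n$. Lastly, we show that every $L(\psi)$ with zeros and poles in $q^{\Z}t^{\Z}$ is the spherical part of a module over the double Dyck path algebra obtained from DAHA by the stable-limit functor of Bechtloff Weising.
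\end{abstract}

\tableofcontents

\section{Introduction}

The elliptic Hall algebra $\cE$ of Burban-Schiffmann \cite{BS}, also called the quantum toroidal algebra of $\gl_1$, links Macdonald theory to the geometry of Hilbert schemes. It is a limit of the spherical \textit{double affine Hecke algebras} (DAHA) of type $GL$ \cite{SV1}, and its positive half is the spherical subalgebra of the \textit{double Dyck path algebra} $\bB$ \cite{CM,CGM,GGS2}. Building on Ion-Wu \cite{IW}, Bechtloff Weising \cite{BW1} showed that such limits can be taken at the level of modules. He attaches to each \textit{compatible sequence} $C$ of DAHA modules a $\bB$-module $\fL_\bullet(C)$, whose component $\fL_0(C)$ is a stable limit of spherical parts. His main examples, the Murnaghan-type representations \cite{BW1,BW2}, come from Young diagrams with one growing row. One would like to know how much of the representation theory of $\cE$ can be reached from DAHA, and what DAHA can say about it.

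The irreducible lowest weight modules of $\cE$ and of its shifted versions are classified: there is one module $L(\psi)$ for each rational function $\psi$ \cite{Miki,FJMM1,Negut}. The basic remaining problem is to find their characters. This has been done for several families.
\begin{itemize}
\item Some modules have combinatorial eigenbases, indexed for instance by partitions or by plane partitions with boundary conditions \cite{FFJMM2,FJMM1,BFM}. The calibrated $\bB$-modules of \cite{GGS1} are of this kind.
\item If $\psi$ is a product of Fock weights of a single type, then the additive analogue of $L(\psi)$ is a module over a principal $W$-algebra \cite{SV2}, where Arakawa's theorem \cite{Ara} applies. Nakajima's quiver variety method \cite{Nak} treats the analogous integrable modules of quantum loop algebras.
\item Certain modules of polynomial growth over shifted affine Yangians come from cyclotomic Cherednik algebras \cite{KN,Web}.
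\end{itemize}
For general $\psi$, Negu\c{t} \cite{Negut} realized $L(\psi)$ as the quotient of a shuffle algebra by residue conditions. To our knowledge, no formula for the dimensions of the resulting weight spaces was known.

In this paper we give such a formula for every $\psi$, for generic $q,t$. The problem reduces to the case where the zeros and poles of $\psi$ lie in the lattice $\Gamma=q^{\Z}t^{\Z}$. To a multiset $A$ of $r$ points of $\Gamma$ we attach a permutation $w\in\fS_r$, which records the relative order of the $q$-exponents and the $t$-exponents, and a series
$$\cK(A)=\sum_{\sigma\le w}(-1)^{\ell(w)-\ell(\sigma)}P_{\sigma,w}(1)\,x^{\beta_\sigma}\prod_{u\in A_\sigma}\cZ(u).$$
Here $P_{\sigma,w}$ is a Kazhdan-Lusztig polynomial, $A_\sigma$ is obtained from $A$ by permuting the $q$-exponents, and $\cZ(u)$ is the generating function of Young diagrams with corner at $u$. Now draw a string of $R$ lattice points from each pole of $\psi$ in the direction $(qt)^{-1}$, and from each zero in the direction $qt$. Call the resulting multiset $A_R$. Our main result (Theorem \ref{main}) is that
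$$\chi(L(\psi))=\lim_{R\to\infty}\cK(A_R),$$
where each coefficient is constant beyond an explicit value of $R$. The formula also holds for the affine Yangian of $\gl_1$ and for the quantum toroidal algebra of $\gl_n$, with arbitrary shifts (Theorem \ref{other}).

The proof has two parts. First, we show (Proposition \ref{locality}) that a weight space of $L(\psi)$ depends only on the orders of $\psi$ at finitely many points, and that it can be read off from any module which is \textit{minimal} near those points. Such a module need not have a lowest weight. Second, we produce minimal modules from DAHA (Theorem \ref{window}). In place of a Young diagram with one long row, we use a multisegment with $r$ long segments whose far ends encode the $t$-exponents of $A$. The corresponding irreducible affine Hecke algebra module induces to an irreducible DAHA module, and its spherical part is minimal away from the far ends. The Kazhdan-Lusztig polynomials come from the character formula for affine Hecke algebras.

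Several ideas here have earlier sources. Approximating general lowest weights by long strings is the idea behind the asymptotic representations of Hernandez-Jimbo \cite{HJ} and the MacMahon modules of \cite{FJMM1}. Describing weight spaces by iterated residues is the approach of \cite{Negut}. Comparing algebras through local changes of coordinates is in the spirit of Gautam-Toledano Laredo \cite{GTL}.

Lastly, we return to $\bB$ and prove (Theorem \ref{compatible}) that every $L(\psi)$ with zeros and poles in $\Gamma$ has the form $\fL_0(C)$. We do not treat resonant parameters $q^at^b=1$, and we do not compute the characters of the components $\fL_k(C)$ with $k>0$.

\section{Notation and Conventions}

\subsection{Divisors and Characters}

We work over $\C$. Except in Section \ref{sec other}, the parameters $q,t\in\C^\times$ are algebraically independent over $\mathbb{Q}$. Put $(q_1,q_2,q_3)=(q,t,q^{-1}t^{-1})$ and $\Gamma=\{q^at^b\mid a,b\in\Z\}$.

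The group ring $\Z[\C^\times]$ has basis $\delta_u$, with $\delta_u\delta_{u'}=\delta_{uu'}$. For $\beta=\sum_u\beta(u)\delta_u$ we write
$$|\beta|=\sum_u\beta(u),\qquad p_m(\beta)=\sum_u\beta(u)u^m,\qquad x^\beta=\prod_u x_u^{\beta(u)},$$
where the $x_u$ are commuting variables. The numbers $p_m(\beta)$, $m\neq0$, determine $\beta$. For $\Omega\subset\C^\times$, let $\Z[\Omega]$ and $\N[\Omega]$ be the sets of integral and nonnegative integral combinations of the $\delta_u$, $u\in\Omega$. We identify multisets with elements of $\N[\C^\times]$. The \term{pole divisor} of a nonzero rational function $\psi$ is $D(\psi)=-\sum_{u\in\C^\times}\ord_u(\psi)\,\delta_u$.

\begin{defn}\label{K def}
For $u\in\Gamma$ let $\cZ(u)=\sum_\mu\prod_{(i,j)\in\mu}x_{uq^it^j}$, summed over all Young diagrams $\mu\subset\N^2$. Let $A\in\N[\Gamma]$ and $r=|A|$. List the $q$-exponents of the points of $A$ as $a_1\le\dots\le a_r$ and their $t$-exponents as $b_1\ge\dots\ge b_r$. For $\sigma\in\fS_r$ put
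$$A_\sigma=\sum_{i=1}^r\delta_{q^{a_{\sigma(i)}}t^{b_i}},\qquad \beta_\sigma=\frac{A-A_\sigma}{(1-\delta_q)(1-\delta_t)}.$$
The $\sigma$ with $A_\sigma=A$ form a double coset for the stabilizers of $(a_i)$ and $(b_i)$. Let $w$ be its shortest element. The \term{Kazhdan-Lusztig series} of $A$ is
$$\cK(A)=\sum_{\sigma\le w}(-1)^{\ell(w)-\ell(\sigma)}P_{\sigma,w}(1)\;x^{\beta_\sigma}\prod_{i=1}^r\cZ(q^{a_{\sigma(i)}}t^{b_i}).$$
\end{defn}

The coefficient of $\beta_\sigma$ at $q^at^b$ is
$$\#\{i\mid a_{w(i)}\le a,\ b_i\le b\}-\#\{i\mid a_{\sigma(i)}\le a,\ b_i\le b\}.$$
It vanishes unless $a_1\le a<a_r$ and $b_r\le b<b_1$. It is nonnegative for $\sigma\le w$, by the rank criterion for the Bruhat order. Moreover $\beta_\sigma\ne0$ for $\sigma<w$, since $w$ is shortest. Hence $\cK(A)$ is a power series with constant term $1$.

\subsection{The Elliptic Hall Algebra}

Put
$$\gamma(z)=\prod_{i=1}^3\frac{z-q_i^{-1}}{z-q_i},\qquad \kappa_m=\sum_{i=1}^3(q_i^m-q_i^{-m})=-\prod_{i=1}^3(1-q_i^m).$$
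Then $\gamma(z)\gamma(z^{-1})=1$ and $\gamma(1)=-1$.

\begin{defn}\label{E def}
Let $\psi\ne0$ be a rational function, with expansions $\psi^+$ at $\infty$ and $\psi^-$ at $0$. The algebra $\cE_\psi$ has generators $e_k,f_k$ for $k\in\Z$ and $\Delta_m$ for $m\in\Z\setminus\{0\}$. For $h=\sum_k h_kz^k\in\C[z^{\pm1}]$ write $e[h]=\sum_k h_ke_k$ and $f[h]=\sum_k h_kf_k$. The relations are
\begin{gather*}
[\Delta_m,\Delta_{m'}]=0,\qquad[\Delta_m,e[h]]=e[z^mh],\qquad[\Delta_m,f[h]]=-f[z^mh],\\
[f[h'],e[h]]=\text{the constant term of }h(z)h'(z)\big(\Psi^+(z)-\Psi^-(z)\big),
\end{gather*}
where $\Psi^\pm(z)=\psi^\pm(z)\exp\big(\pm\sum_{m>0}\frac{\kappa_m}{m}\Delta_{\pm m}z^{\mp m}\big)$.

We grade $\cE_\psi$ by $\deg e_k=1$, $\deg f_k=-1$, $\deg\Delta_m=0$. Let $L(\psi)$ be the irreducible graded module generated by a vector $v$ with $f_kv=\Delta_mv=0$. We write $\cF$ for the free algebra on the $e_k$, so that $L(\psi)=\cF v$.
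\end{defn}

\begin{remark}
After specializing central elements and normalizing generators, the shifted elliptic Hall algebra is the quotient of $\cE_\psi$ by quadratic and cubic relations among the $e_k$ and among the $f_k$; see \cite[\S2]{GGS2} for the unshifted case. The shift records the orders of $\psi$ at $0$ and $\infty$. The extra relations hold on $L(\psi)$, and the $L(\psi)$ are all the irreducible graded modules whose grading is bounded below and has finite-dimensional pieces \cite{Miki,FJMM1,Negut}. We will not use the extra relations.
\end{remark}

Exponentiating the relation between $\Delta_m$ and $e[h]$ gives
\begin{equation}\label{Psi e}
\Psi^\pm(z)\,e[h]=e[\gamma(z/\,\cdot\,)h]\,\Psi^\pm(z).
\end{equation}

\begin{defn}
An $\cE_\psi$-module $M$ is a \term{weight module} if $M=\bigoplus_{\beta\in\Z[\C^\times]}M_\beta$, where each $M_\beta$ is finite-dimensional, each $\Delta_m-p_m(\beta)$ is nilpotent on $M_\beta$, and $\Psi^\pm(z)$ act on $M_\beta$ as the two expansions of one rational function $\Psi(z)$. Its \term{character} is $\chi(M)=\sum_\beta\dim(M_\beta)\,x^\beta$.
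\end{defn}

On a weight module, $[f[h'],e[h]]$ is the sum of the residues of $hh'\Psi\,dz/z$ in $\C^\times$. The following fact is standard.

\begin{lem}\label{L weight}
$L(\psi)$ is a weight module. Its degree $n$ part $L_n$ is finite-dimensional, and the weights $\beta$ of $L_n$ satisfy $\beta\in\N[\C^\times]$ and $|\beta|=n$.
\end{lem}

\begin{proof}
We induct on $n$, proving also that some polynomial $p\ne0$ satisfies $e[ph]L_{n-1}=0$ for all $h$. By induction, choose $p$ such that $e[ph]L_{n-2}=0$ and $p\Psi$ has no poles in $\C^\times$ on $L_{n-1}$. Then every $f_k$ kills $e[ph]L_{n-1}$, so $e[ph]L_{n-1}=0$ by irreducibility. Thus $L_n$ is a quotient of $\C[z^{\pm1}]/(p)\otimes L_{n-1}$. On this space $\Delta_m$ acts by $z^m\otimes1+1\otimes\Delta_m$, and $\Psi^\pm$ acts by \eqref{Psi e}. The claims follow.
\end{proof}

\subsection{Double Affine Hecke Algebras}

\begin{defn}
The \term{affine Hecke algebra} $\cA_N$ is generated by $T_1,\dots,T_{N-1}$ and commuting invertible elements $Y_1,\dots,Y_N$, subject to the braid relations and
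$$(T_i-1)(T_i+q)=0,\qquad T_iY_iT_i=qY_{i+1},\qquad T_iY_j=Y_jT_i\quad(j\ne i,i+1).$$
The \term{double affine Hecke algebra} $\cH_N$ is generated by $\cA_N$ and an invertible element $\omega$ with
$$\omega T_i=T_{i+1}\omega\ \ (i\le N-2),\qquad\omega^2T_{N-1}=T_1\omega^2,\qquad\omega Y_i=Y_{i+1}\omega\ \ (i<N),\qquad t\,\omega Y_N=Y_1\omega.$$
Let $\cD_N$ be the subalgebra generated by $\cA_N$ and $\omega$. Let $Z$ be the ring of symmetric Laurent polynomials in the $Y_i$, which is the center of $\cA_N$. Let $\epsilon$ be the idempotent of the finite Hecke algebra with $T_i\epsilon=\epsilon T_i=\epsilon$.
\end{defn}

We recall some standard facts \cite{Che}. Let $\widetilde W$ be the group of bijections $d:\Z\to\Z$ with $d(i+N)=d(i)+N$. For $1\le i\le N$ write $d(i)=\bar d(i)+N\lambda_i(d)$ with $1\le\bar d(i)\le N$. The vector $\lambda(d)\in\Z^N$ determines the coset $\fS_Nd$. The group $\widetilde W$ acts on $\xi\in(\C^\times)^N$ by $(d\xi)_{\bar d(i)}=t^{\lambda_i(d)}\xi_i$.

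The algebra $\cH_N$ has a basis $T_dY^\alpha$, with $d\in\widetilde W$ and $\alpha\in\Z^N$, where $T_d=\omega$ for $d(i)=i+1$. The basis elements with $\lambda(d)\in\N^N$ span $\cD_N$. For a Laurent polynomial $F$ we have, in the Bruhat order,
\begin{equation}\label{triangular}
F(Y)\,T_d\in T_d\,F(dY)+\sum_{d'<d}T_{d'}\,\C[Y^{\pm1}].
\end{equation}

The algebra $\cH_N$ acts faithfully on $\C[y_1^{\pm1},\dots,y_N^{\pm1}]$. Here $Y_i$ is multiplication by $y_i$, and
$$T_i=s_i+\frac{(q-1)y_{i+1}}{y_i-y_{i+1}}(1-s_i),\qquad\omega F=F(y_2,\dots,y_N,t^{-1}y_1).$$
In this representation
\begin{equation}\label{symmetrizer}
\epsilon F=\frac1{[N]_q!}\sum_{\sigma\in\fS_N}\sigma\Big(F\prod_{i<j}\frac{qy_i-y_j}{y_i-y_j}\Big).
\end{equation}
Hence $\epsilon\cH_N\epsilon$ acts faithfully on symmetric Laurent polynomials. Finally, $\cH_N$ has an anti-involution $*$ which fixes the $T_i$ and the $Y_i$ and inverts $\omega$.

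For integers $a\le c$, the \term{segment} $S[a,c]$ is the one-dimensional $\cA_{c-a+1}$-module on which $T_i=1$ and $Y$ has weight $(q^c,q^{c-1},\dots,q^a)$. We write $\times$ for parabolic induction. The one deep result we need is the Kazhdan-Lusztig formula for affine Hecke algebras of type $GL$. It was conjectured by Zelevinsky and proved by Ginzburg \cite{Zel1,Zel2,CG}; the form below is explained in \cite[\S10]{LM}.

\begin{thm}\label{KL AHA}
Let $a_1\le\dots\le a_r\le c_r\le\dots\le c_1$ be integers, and for $\sigma\in\fS_r$ put
$$M_\sigma=S[a_{\sigma(1)},c_1]\times\dots\times S[a_{\sigma(r)},c_r].$$
Suppose that $w$ is the shortest element of its double coset for the stabilizers of $(a_i)$ and $(c_i)$. Then $M_w$ has an irreducible subquotient $U_w$ whose class in the Grothendieck group is
$$[U_w]=\sum_{\sigma\le w}(-1)^{\ell(w)-\ell(\sigma)}P_{\sigma,w}(1)\,[M_\sigma].$$
\end{thm}

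\section{Main Construction}

\subsection{Locality of Weight Spaces}\label{sec local}

Let $M$ be a weight module over $\cE_\psi$. We first split $e[h]$ and $f[h]$ into local pieces. Consider the map sending $h$ to the component $M_\beta\to M_{\beta'}$ of $e[h]$. It intertwines multiplication by $z^m$ with $\operatorname{ad}\Delta_m$, whose only eigenvalue on $\operatorname{Hom}(M_\beta,M_{\beta'})$ is $p_m(\beta'-\beta)$. So this map vanishes unless $\beta'=\beta+\delta_u$ for some $u$, and then it depends only on a finite jet of $h$ at $u$. The same holds for $f$, with $\beta'=\beta-\delta_u$. Thus
$$e[h]=\sum_ue_u[h],\qquad f[h]=\sum_uf_u[h],$$
with finitely many nonzero terms on each $M_\beta$.

We use the local coordinate $z=u\exp(s)$ at $u$, so that $e_u[h]$ and $f_u[h]$ make sense for $h\in\C[[s]]$. Jets at finitely many points can be prescribed independently. Therefore
\begin{equation}\label{local comm}
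[f_{u'}[h'],e_u[h]]=\begin{cases}\Res_{s=0}\,h(s)h'(s)\Psi(u\exp s)\,ds&u=u',\\0&u\ne u'.\end{cases}
\end{equation}
Also, \eqref{Psi e} holds for each $e_u$ as an identity of rational functions of $z$.

For $\beta\in\N[\C^\times]$ with $|\beta|=n$, let $\cO_\beta$ be the direct sum of copies $\cO_{\mathbf u}$ of $\C[[s_1,\dots,s_n]]$, one for each ordering $\mathbf u=(u_1,\dots,u_n)$ of $\beta$. For $H=h_1(s_1)\cdots h_n(s_n)\in\cO_{\mathbf u}$ put
$$e[H]=e_{u_n}[h_n]\cdots e_{u_1}[h_1],\qquad f[H]=f_{u_1}[h_1]\cdots f_{u_n}[h_n],$$
and extend by linearity and continuity.

\begin{defn}
A \term{local datum} on a set $\Omega$ consists of nonzero series $\psi_u\in\C((s))$ and series $\gamma_{u,u'}\in(s-s')^{m(u,u')}\,\C[[s,s']]^\times$, for $u,u'\in\Omega$, such that
$$\gamma_{u,u'}(s,s')\,\gamma_{u',u}(s',s)=1,\qquad m(u,u)=0,\qquad\gamma_{u,u}(0,0)=-1.$$
Its \term{pairing} on $\cO_\beta$, for $\beta\in\N[\Omega]$, is given for $H'\in\cO_{\mathbf u'}$ and $H\in\cO_{\mathbf u}$ by
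$$B_\beta(H',H)=\sum_\rho\Res_\rho\Big(H'(s_{\rho(1)},\dots,s_{\rho(n)})\,H(s_1,\dots,s_n)\prod_{i}\psi_{u_i}(s_i)\prod_{\substack{j<l\\\rho(j)<\rho(l)}}\gamma_{u_{\rho(l)},u_{\rho(j)}}(s_{\rho(l)},s_{\rho(j)})\Big).$$
The sum is over $\rho\in\fS_n$ with $u_{\rho(j)}=u'_j$ for all $j$. The symbol $\Res_\rho$ denotes the coefficient of $(s_1\cdots s_n)^{-1}$ in the formal expansion in the region $|s_{\rho(1)}|\ll\dots\ll|s_{\rho(n)}|\ll1$.
\end{defn}

The local datum of $\cE_\psi$ is $\psi_u(s)=\psi(u\exp s)$ and $\gamma_{u,u'}(s,s')=\gamma\big((u/u')\exp(s-s')\big)$.

\begin{lem}\label{gram}
Suppose that $M_0=\C v$ is one-dimensional and that $M_{-\delta_u}=0$ for all $u\in\Omega$. Let $v^*$ be the functional with $v^*(v)=1$ which kills the other weight spaces. Then $v^*(f[H']e[H]v)=B_\beta(H',H)$ for all $\beta\in\N[\Omega]$ and $H,H'\in\cO_\beta$.
\end{lem}

\begin{proof}
Move $f_{u'_n}[h'_n]$ to the right using \eqref{local comm}. It kills $v$, so we obtain one term for each $i$ with $u_i=u'_n$. In that term $e_{u_i}[h_i]$ is replaced by the residue in $s_i$ of $h_ih'_n\Psi$. Now move $\Psi$ to the right using \eqref{Psi e}. For each $j<i$, this multiplies $h_j(s_j)$ by $\gamma_{u_i,u_j}(s_i,s_j)$, expanded in powers of $s_j$. Finally $\Psi v=\psi v$. Put $\rho(n)=i$ and induct on $n$.
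\end{proof}

\begin{lem}\label{gauge}
\begin{enumerate}
\item The rank of $B_\beta$ depends only on the integers $\ord\psi_u$ and $m(u,u')$.
\item If the $\gamma_{u,u'}$ are fixed, then the right radical of $B_\beta$ depends only on the integers $\ord\psi_u$.
\item Suppose that $\Omega=\Omega_1\sqcup\Omega_2$ and $m=0$ on $\Omega_1\times\Omega_2$. Then $\operatorname{rank}B_{\beta_1+\beta_2}=\operatorname{rank}B_{\beta_1}\cdot\operatorname{rank}B_{\beta_2}$ for $\beta_i\in\N[\Omega_i]$.
\end{enumerate}
\end{lem}

\begin{proof}
A second datum with the same integers has the form $(g_u\psi_u,\,R_{u,u'}\gamma_{u,u'})$. Here $g_u$ and $R_{u,u'}$ are invertible power series, $R_{u,u'}(s,s')R_{u',u}(s',s)=1$, and $R_{u,u}(0,0)=1$. Choose invertible series $S_{u,u'}$ with
$$R_{u,u'}(s,s')=S_{u,u'}(s,s')/S_{u',u}(s',s).$$
For each unordered pair $u\ne u'$ we may take $S_{u,u'}=R_{u,u'}$ and $S_{u',u}=1$. For $u=u'$ we take the square root of $R_{u,u}$ with constant term $1$. The pairing of the second datum on $(H',H)$ is then
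$$B_\beta\Big(H'\prod_jg_{u'_j}(s_j)\prod_{j<l}S_{u'_l,u'_j}(s_l,s_j),\ \ H\prod_{j<l}S_{u_j,u_l}(s_j,s_l)^{-1}\Big).$$
Indeed, in the term $\rho$, a pair $j<l$ contributes the extra factor $R_{u_{\rho(l)},u_{\rho(j)}}$ if $\rho(j)<\rho(l)$, and contributes $1$ otherwise. Both arguments have been multiplied by units, which proves (1). If $R=1$, we take $S=1$, which proves (2).

For (3), use (1) to replace $\gamma_{u,u'}$ by $1$ whenever $u$ and $u'$ lie in different parts. Then $B_{\beta_1+\beta_2}$ is the pullback of $B_{\beta_1}\otimes B_{\beta_2}$ along the surjection which separates the two kinds of variables.
\end{proof}

\begin{defn}
A weight module $M$ is \term{minimal on $\Omega$} if it satisfies the hypotheses of Lemma \ref{gram} and, for every $\beta\in\N[\Omega]$:
\begin{itemize}
\item $M_\beta\subset\cF v$;
\item no nonzero vector of $M_\beta$ is killed by all the functionals $v^*f_{k_1}\cdots f_{k_n}$.
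\end{itemize}
\end{defn}

The module $L(\psi)$ is minimal on every set. If $M$ is minimal on $\Omega$ and $\beta\in\N[\Omega]$, then by Lemma \ref{gram} the map $H\mapsto e[H]v$ identifies $M_\beta$ with the quotient of $\cO_\beta$ by the right radical of $B_\beta$. Lemma \ref{gauge} therefore has the following two consequences.

\begin{prop}\label{locality}
Let $M$ be a weight module over $\cE_\phi$ which is minimal on $\Omega$, and suppose that $D(\phi)$ and $D(\psi)$ have the same coefficients on $\Omega$. Then for every $\beta\in\N[\Omega]$, the rule $e[H]v\mapsto e[H]v$ defines an isomorphism $M_\beta\cong L(\psi)_\beta$.
\end{prop}

\begin{cor}\label{cosets}
Write $D(\psi)=\sum_j\delta_{u_j}D(\psi_j)$, where $D(\psi_j)\in\Z[\Gamma]$ and the $u_j$ lie in distinct cosets of $\Gamma$. Then $\chi(L(\psi_j))$ involves only the variables $x_u$ with $u\in\Gamma$, and
$$\chi(L(\psi))=\prod_j\chi(L(\psi_j))\big|_{x_u\mapsto x_{u_ju}}.$$
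\end{cor}

For the corollary, note that a coset which contains no zero or pole contributes the factor $1$, because $L(1)$ is one-dimensional.

\subsection{The Spherical DAHA}

Define elements of $\epsilon\cH_N\epsilon$ by
$$e[h]=[N]_q\,\epsilon\,\omega\,h(Y_N)\,\epsilon,\qquad f[h]=c\,e[h]^*,\qquad\text{where } c=\frac{(1-q)(1-qt)}{1-t}.$$
Let $\tau_i$ be the shift $y_i\mapsto ty_i$. By \eqref{symmetrizer}, these elements act on symmetric Laurent polynomials by
\begin{equation}\label{difference}
e[h]=\sum_ih(y_i/t)\prod_{j\ne i}\frac{qy_i-y_j}{y_i-y_j}\,\tau_i^{-1},\qquad f[h]=c\sum_ih(y_i)\prod_{j\ne i}\frac{y_i-qy_j}{y_i-y_j}\,\tau_i.
\end{equation}
The next two lemmas are versions of results of \cite{SV1,FFJMM1}. We include proofs in our conventions.

\begin{lem}\label{action}
Fix $\eta_0\in\N[\C^\times]$ with $|\eta_0|=N$. Put
$$\Phi(z)=\prod_{j=1}^N\frac{(z-qY_j)(qtz-Y_j)}{(z-Y_j)(tz-Y_j)},\qquad\Delta_m=\frac{Y_1^m+\dots+Y_N^m-p_m(\eta_0)}{t^m-1}\,\epsilon,$$
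and let $\phi$ be the value of $\Phi$ at $Y=\eta_0$. Then $e[h]$, $f[h]$, $\Delta_m$ define a homomorphism $\cE_\phi\to\epsilon\cH_N\epsilon$ which sends $\Psi^\pm$ to the expansions of $\Phi\epsilon$. Moreover $D(\phi)=(1-\delta_q)(1-\delta_{q_3})\eta_0$.
\end{lem}

\begin{proof}
The relations involving $\Delta_m$ follow from \eqref{difference}. The last two claims follow from the identity $1+t^{-m}-q^m-q_3^m=(1-q^m)(1-q_3^m)=\kappa_m/(t^m-1)$.

In $[f[h'],e[h]]$, the terms $\tau_i^{-1}\tau_j$ with $i\ne j$ cancel, because
$$\frac{y_j-qy_i}{y_j-y_i}\cdot\frac{qy_i-ty_j}{y_i-ty_j}=\frac{qy_i-y_j}{y_i-y_j}\cdot\frac{y_j-qy_i/t}{y_j-y_i/t}.$$
The $i$th diagonal term of $f[h']e[h]$ is the residue of $hh'\Phi\,dz/z$ at $z=y_i$. The $i$th diagonal term of $-e[h]f[h']$ is its residue at $z=y_i/t$. These are all the poles in $\C^\times$.
\end{proof}

\begin{lem}\label{generation}
The algebra $\epsilon\cD_N\epsilon$ is spanned by the products $aF\epsilon$ with $a\in\cF$ and $F\in Z$.
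\end{lem}

\begin{proof}
These products span a subalgebra $\mathcal S$, by the relation between $\Delta_m$ and $e[h]$.

We first show that $\epsilon\cD_N\epsilon$ is generated by the elements $\epsilon F(Y)\omega^r\epsilon$, where $0\le r\le N$ and $F$ is a Laurent polynomial. Let $R\subset\C$ be the local ring of $\mathbb Q[q,t]$ at $q=t=1$. The $R$-span of the $T_dY^\alpha$ with $\lambda(d),\alpha\in\N^N$ is a ring which contains $\epsilon$. It is bigraded by the degrees in $\omega$ and in $Y$, and its graded pieces are free of finite rank. Modulo the maximal ideal it becomes $\mathbb Q[X,Y]\rtimes\fS_N$, and $\epsilon F(Y)\omega^r\epsilon$ becomes the symmetrization of $F(Y)X_1\cdots X_r$. For polynomial $F$, these symmetrizations include the polarized elementary symmetric polynomials, which generate $\mathbb Q[X,Y]^{\fS_N}$ \cite[Ch.~II]{Weyl}. The claim follows from Nakayama's lemma, after inverting $Y_1\cdots Y_N$.

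For a symmetric Laurent polynomial $G$ in $r$ variables, put
$$E_r[G]=\sum_{|I|=r}G(y_I)\prod_{i\in I,\ j\notin I}\frac{qy_i-y_j}{y_i-y_j}\ \prod_{i\in I}\tau_i^{-1}.$$
The $\fS_r\times\fS_{N-r}$-invariant Laurent polynomials are generated by $Z$ and by the symmetric Laurent polynomials in the first $r$ variables. So by \eqref{symmetrizer}, $\epsilon F(Y)\omega^r\epsilon$ is a left $Z$-linear combination of operators $E_r[G]$. It remains to show that $E_r[G]\in\mathcal S$.

Extend $h_1(z_1)\cdots h_r(z_r)\mapsto e[h_1]\cdots e[h_r]$ linearly, and apply this map to $H_0\prod_{k<l}(z_k-tz_l)$, where $H_0$ is any Laurent polynomial. Expand using \eqref{difference}. A term in which some $\tau_i^{-1}$ occurs twice evaluates the argument at a point with $z_k=tz_l$ for some $k<l$, so it vanishes. The other terms add up to $E_r[G]$ with
$$G=\sum_{\sigma\in\fS_r}\sigma\Big(\frac{H_1K}{\mathfrak d}\Big),\qquad K=\prod_{k<l}(qy_k-y_l)(y_k-qty_l),\qquad\mathfrak d=\prod_{k<l}(y_k-y_l).$$
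Here $H_1$ is a nonzero multiple of $H_0(y/t)$, so it is arbitrary. These $G$ form an ideal in the ring of symmetric Laurent polynomials. We show that this ideal has no zero.

Let a multiset of $r$ points of $\C^\times$ be given. Choose a homomorphism $\C^\times\to\mathbb R$ which is positive on $q$ and on $q_3$, and list the points as $\xi=(\xi_1,\dots,\xi_r)$ in weakly decreasing order of their images. Then $K(\xi)\ne0$. Choose $H_1$ so that $H_1K$ agrees with $\mathfrak d$ to high order at $\xi$ and vanishes to high order at the other points of $\fS_r\xi$. Then $G(\xi)$ is the order of the stabilizer of $\xi$, which is nonzero.
\end{proof}

\subsection{DAHA Modules From Long Segments}

For a finite-dimensional $\cA_N$-module $U$, put $I(U)=\cH_N\otimes_{\cA_N}U$. The functor $I$ is exact. By a \term{$Y$-weight} we mean a generalized eigenvalue of $(Y_1,\dots,Y_N)$. Its \term{content} is the multiset of its entries.

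We have $I(U)=\bigoplus_dT_dU$, where $d$ runs over the elements of $\widetilde W$ which are increasing on $\{1,\dots,N\}$. For such $d$ the vector $\lambda(d)$ is weakly increasing. By \eqref{triangular}, the $Y$-weights of $I(U)$ are the $d\xi$, where $\xi$ is a $Y$-weight of $U$, and the generalized weight spaces are finite-dimensional. The $Y$-weights of $I(U)/\cD_NU$ are those $d\xi$ for which $\lambda(d)$ has a negative entry. The following irreducibility statement goes back to Cherednik \cite{Che}.

\begin{lem}\label{irreducible}
If $U$ is irreducible and its $Y$-weights lie in $(q^{\Z})^N$, then $I(U)$ is irreducible.
\end{lem}

\begin{proof}
The element $\varphi_i=(Y_i-Y_{i+1})T_i-(q-1)Y_{i+1}$ satisfies $\varphi_iF(Y)=(s_iF)(Y)\varphi_i$ and $\varphi_i^2=(Y_i-qY_{i+1})(Y_{i+1}-qY_i)$. So if a submodule has the $Y$-weight $\xi$, and $\xi_i,\xi_{i+1}$ have different $t$-exponents, then it also has the $Y$-weight $s_i\xi$.

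If some $t$-exponent of $\xi$ is positive, move the leftmost entry with maximal exponent to the first position and apply $\omega^{-1}$. If some exponent is negative, move the rightmost entry with minimal exponent to the last position and apply $\omega$. Each step decreases the sum of the absolute values of the $t$-exponents. Hence every nonzero submodule has a $Y$-weight in $(q^{\Z})^N$. Such weights occur only in $1\otimes U$, so the submodule contains $U$.
\end{proof}

For the rest of this subsection fix $0\ne A\in\N[\Gamma]$, with $a_i,b_i,w$ as in Definition \ref{K def}, and an integer $k>a_r$. Put
\begin{equation}\label{far ends}
c_i=k+b_i-b_r,\qquad\Omega_k=\{q^at^b\mid a<k\},\qquad\eta_0=\sum_{i=1}^r\ \sum_{a=a_{w(i)}}^{c_i}\delta_{q^at^{b_i}},\qquad N=|\eta_0|.
\end{equation}
The sequences $(c_i)$ and $(b_i)$ have the same stabilizer, so Theorem \ref{KL AHA} provides $\cA_N$-modules $M_\sigma$ and $U_w$. By Lemma \ref{irreducible}, the $\cH_N$-module
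$$V=I(U_w)$$
is irreducible.

\begin{defn}
A \term{$\sigma$-array} is a family of integers $\lambda_{i,a}$, for $1\le i\le r$ and $a_{\sigma(i)}\le a\le c_i$, which is weakly decreasing in $a$ for each $i$. Its content is $\eta(\lambda)=\sum_{i,a}\delta_{q^at^{\lambda_{i,a}}}$, and its \term{weight} is
$$\beta(\lambda)=\frac{\eta(\lambda)-\eta_0}{\delta_t-1}\in\Z[\Gamma].$$
\end{defn}

The division is possible because the multiset of $q$-exponents of $\eta(\lambda)$ does not depend on $\sigma$ or $\lambda$. We regard $\epsilon V$ and $\epsilon I(M_\sigma)$ as $\cE_\phi$-modules by Lemma \ref{action}. They are weight modules, and content $\eta_0+(\delta_t-1)\beta$ corresponds to weight $\beta$.

\begin{lem}\label{standard}
We have $\chi(\epsilon I(M_\sigma))=\sum_\lambda x^{\beta(\lambda)}$, summed over all $\sigma$-arrays.
\end{lem}

\begin{proof}
Let $v_\sigma$ be the generator of $M_\sigma$. Its $Y$-weight $\xi_\sigma$ is the concatenation of the $r$ blocks $(q^{c_i},\dots,q^{a_{\sigma(i)}})$. The module $I(M_\sigma)$ has the basis $T_dv_\sigma$, where $d$ is increasing on each block. For such $d$, the vector $\lambda(d)$ is weakly increasing on each block. So it is a $\sigma$-array, and $d\xi_\sigma$ has content $\eta(\lambda(d))$.

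The space $\epsilon I(M_\sigma)$ has the basis $\epsilon T_dv_\sigma$, where $d$ runs over the shortest elements of the double cosets for $\fS_N$ and the block subgroup. These correspond bijectively to $\sigma$-arrays by $d\mapsto\lambda(d)$. By \eqref{triangular}, each $F\in Z$ is triangular in this basis, with diagonal entries $F(d\xi_\sigma)$.
\end{proof}

The far ends $c_i$ were chosen to make the next lemma true.

\begin{lem}\label{rigid}
A $\sigma$-array satisfies $\beta(\lambda)\in\Z[\Omega_k]$ if and only if $\lambda_{i,a}=b_i$ for all $i$ and all $k\le a\le c_i$. In that case $\lambda_{i,a}\ge b_i$ for all $i,a$, and
$$\beta(\lambda)=\beta_\sigma+\sum_{i,a}\ \sum_{b_i\le b<\lambda_{i,a}}\delta_{q^at^b}.$$
\end{lem}

\begin{proof}
The condition $\beta(\lambda)\in\Z[\Omega_k]$ says that for each $a\ge k$, the multisets $\{\lambda_{i,a}\mid c_i\ge a\}$ and $\{b_i\mid c_i\ge a\}$ are equal. Assume this, and use descending induction on $a\ge k$. If $c_i>a$, then $\lambda_{i,a}\ge\lambda_{i,a+1}=b_i$. If $c_i=a$, then $b_i$ is the least element of the second multiset by \eqref{far ends}, so again $\lambda_{i,a}\ge b_i$. The two multisets have the same sum, so $\lambda_{i,a}=b_i$ whenever $c_i\ge a$. The converse is clear.

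The inequality for $a<k$ follows from monotonicity. The constant array $\lambda_{i,a}=b_i$ has content $\eta_0+(A_\sigma-A)/(1-\delta_q)$, and hence weight $\beta_\sigma$. This gives the formula.
\end{proof}

\begin{thm}\label{window}
The $\cE_\phi$-module $\epsilon V$ has the following properties.
\begin{enumerate}
\item $D(\phi)$ and $(1-\delta_{q_3})A$ have the same coefficients on $\Omega_k$.
\item For $\beta\in\Z[\Omega_k]$, the dimension of $(\epsilon V)_\beta$ is the coefficient of $x^\beta$ in $\cK(A)$.
\item $\epsilon V$ is minimal on $\Omega_k$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{action}, $D(\phi)=(1-\delta_{q_3})\big(A-\sum_i\delta_{q^{c_i+1}t^{b_i}}\big)$. Since $c_i\ge k$, the extra terms lie outside $\Omega_k$.

(2) By Lemma \ref{rigid}, the $\sigma$-arrays with weight in $\Z[\Omega_k]$ correspond to $r$-tuples of Young diagrams contained in $\Omega_k$, with corners at the points $q^{a_{\sigma(i)}}t^{b_i}$. By Lemma \ref{standard}, $\chi(\epsilon I(M_\sigma))$ therefore agrees with $x^{\beta_\sigma}\prod_i\cZ(q^{a_{\sigma(i)}}t^{b_i})$ in the weights $\beta\in\Z[\Omega_k]$. Now apply Theorem \ref{KL AHA} and the exactness of $U\mapsto(\epsilon I(U))_\beta$.

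(3) The series $\cK(A)$ is a power series with constant term $1$. So by (2), $(\epsilon V)_0=\C v$ is one-dimensional and $(\epsilon V)_{-\delta_u}=0$ for $u\in\Omega_k$.

Let $U=\cA_Nv$. Since $V$ is a subquotient of $I(M_w)$, every $Y$-weight of $U$ has the form $d\xi_w$, with $d$ increasing on blocks and $\beta(\lambda(d))=0$. By Lemma \ref{rigid}, $\lambda(d)$ equals $b_i$ on the whole $i$th block. So $\bar d$ is also increasing on blocks. Hence every $Y$-weight $\xi$ of $U$ is a shuffle of the $r$ words
$$(q^{c_i}t^{b_i},\ q^{c_i-1}t^{b_i},\ \dots,\ q^{a_{w(i)}}t^{b_i}).$$

As $V$ is irreducible, it is a quotient of $I(U)$. So every $Y$-weight of $V/\cD_Nv$ has the form $d'\xi$, where $\lambda(d')$ is weakly increasing and has a negative entry. Following the $r$ words through $d'$, we see that the $t$-exponents of $d'\xi$ form a $w$-array $\lambda$ with $\lambda_{i,a}<b_i$ for some $i,a$. By Lemma \ref{rigid}, $\beta(\lambda)\notin\Z[\Omega_k]$. Therefore, for $\beta\in\N[\Omega_k]$,
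$$(\epsilon V)_\beta\subset\epsilon\cD_N\epsilon\,v=\cF v,$$
where the equality is Lemma \ref{generation}. This is the first condition of minimality.

The argument just given used only that $V$ is irreducible, that its $Y$-weights occur in $I(M_w)$, and that $\dim(\epsilon V)_0=1$. Let $V^\vee$ be the direct sum of the duals of the generalized $Y$-weight spaces of $V$, made into an $\cH_N$-module by the anti-involution $*$. It has the same three properties. Hence $(\epsilon V^\vee)_\beta\subset\cF v^*$ for $\beta\in\N[\Omega_k]$. Since $e[h]^*=c^{-1}f[h]$, this is the second condition of minimality.
\end{proof}

\subsection{The Character Formula}

By Corollary \ref{cosets} it is enough to treat $\psi$ with $D(\psi)\in\Z[\Gamma]$. Write $D(\psi)=\sum_j\delta_{\alpha_j}-\sum_l\delta_{\zeta_l}$, so that the $\alpha_j$ are the poles and the $\zeta_l$ are the zeros. We allow cancelling terms. For $R\ge1$ put
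$$A_R=\sum_j\sum_{i=0}^{R-1}\delta_{\alpha_jq_3^{i}}+\sum_l\sum_{i=1}^{R}\delta_{\zeta_lq_3^{-i}}\ \in\ \N[\Gamma].$$

\begin{thm}[Main Theorem]\label{main}
Let $D(\psi)\in\Z[\Gamma]$ and $\beta\in\N[\Gamma]$. Let $A\in\N[\Gamma]$ be any multiset such that $(1-\delta_{q_3})A$ and $D(\psi)$ have the same coefficients on the support of $\beta$. Then
$$\dim L(\psi)_\beta=\text{the coefficient of }x^\beta\text{ in }\cK(A).$$
One may take $A=A_R$ whenever the support of $\beta$ contains none of the points $\alpha_jq_3^R$ and $\zeta_lq_3^{-R}$. In particular,
$$\chi(L(\psi))=\lim_{R\to\infty}\cK(A_R).$$
\end{thm}

\begin{proof}
Let $\Omega$ be the support of $\beta$. If $A=0$, apply Proposition \ref{locality} to $M=L(1)$. Otherwise choose $k>a_r$ with $\Omega\subset\Omega_k$. By Theorem \ref{window}, $\epsilon V$ is minimal on $\Omega$, and $D(\phi)=D(\psi)$ on $\Omega$. So $L(\psi)_\beta\cong(\epsilon V)_\beta$ by Proposition \ref{locality}, and Theorem \ref{window}(2) gives the dimension. The remaining claims follow from the identity
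$$(1-\delta_{q_3})A_R=D(\psi)-\sum_j\delta_{\alpha_jq_3^R}+\sum_l\delta_{\zeta_lq_3^{-R}}.\qedhere$$
\end{proof}

No limit is needed for products of Fock weights of one type. The next statement is the multiplicative counterpart of the known formula for $W$-algebras at generic level \cite{Ara}.

\begin{cor}\label{Fock}
For $A\in\N[\Gamma]$ let $\psi_A=\prod_{u\in A}\frac{z-q_3u}{z-u}$. Then $\chi(L(\psi_A))=\cK(A)$. In particular,
$$\sum_{n\ge0}\dim L(\psi_A)_n\,x^n=\frac{\sum_{\sigma\le w}(-1)^{\ell(w)-\ell(\sigma)}P_{\sigma,w}(1)\,x^{\sum_i(a_{w(i)}-a_{\sigma(i)})b_i}}{\prod_{n\ge1}(1-x^n)^r}.$$
\end{cor}

\begin{proof}
We have $D(\psi_A)=(1-\delta_{q_3})A$ and $|\beta_\sigma|=\sum_i(a_{w(i)}-a_{\sigma(i)})b_i$.
\end{proof}

\begin{example}
Let $\psi=1/(z-1)$. Then $A_R$ consists of the points $1,q_3,\dots,q_3^{R-1}$, the permutation $w$ is the longest element of $\fS_R$, and every $P_{\sigma,w}$ equals $1$. So $\cK(A_R)$ is a determinant, of the kind found in \cite{FFJMM2,BFM}. For $R=2$,
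$$\cK(A_2)=\cZ(1)\cZ(q_3)-x_{q_3}\cZ(q^{-1})\cZ(t^{-1})=1+x_1+x_1(x_{q_1}+x_{q_2}+x_{q_3})+\cdots.$$
These are the first terms of the generating function of plane partitions.
\end{example}

\begin{example}
Let $A=\{q^2t^3,\,q^3t^2,\,t,\,q\}$. Then $w=3412$. The Bruhat interval below $w$ has $14$ elements, and $P_{\sigma,w}(1)=2$ exactly for $\sigma=1234$ and $\sigma=1324$. The graded dimension of $L(\psi_A)$ is
$$\frac{1-2x^3-2x^4+4x^5+x^6-4x^7+2x^8}{\prod_{n\ge1}(1-x^n)^4}.$$
\end{example}

\begin{remark}
The algebra $\cE_\psi$ is symmetric in $q_1,q_2,q_3$, but Theorem \ref{main} singles out $q_3$. So each character has three expressions, and their equality is a family of identities among values of Kazhdan-Lusztig polynomials.
\end{remark}

\subsection{Affine Yangians and Quantum Toroidal $\gl_n$}\label{sec other}

The same formula governs the following algebras, with arbitrary shifts. In each case the spectral parameter lives on a one-dimensional group $G$ with three distinguished elements $\hat q_1,\hat q_2,\hat q_3$, whose product is the identity.
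\begin{enumerate}
\item[(a)] The elliptic Hall algebra, where $q_1,q_2$ are only assumed multiplicatively independent. Here $G=\C^\times$ and $\hat q_i=q_i$.
\item[(b)] The affine Yangian of $\gl_1$ \cite{Tsy}, with nonzero parameters satisfying $h_1+h_2+h_3=0$ and $h_1/h_2\notin\mathbb Q$. Here $G=\C$ and $\hat q_i=h_i$.
\item[(c)] The quantum toroidal algebra of $\gl_n$, $n\ge2$ \cite{FJMM2}, with $q_1,q_2$ multiplicatively independent and commuting Cartan currents. Here $G=\C^\times\times\Z/n$, and the $\hat q_i$ are $(q_1,1)$, $(q_2,0)$, $(q_3,-1)$.
\end{enumerate}
A rational lowest weight is a rational function $\psi$ on $G$; in case (c) this is an $n$-tuple of rational functions. Its pole divisor and the weights of $L(\psi)$ lie in $\Z[G]$. In each case $\hat q_1,\hat q_2$ generate a free abelian group of rank two, which we identify with $\Gamma$.

\begin{thm}\label{other}
Corollary \ref{cosets} and Theorem \ref{main} hold for the algebras (a), (b) and (c), with $\C^\times$ replaced by $G$.
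\end{thm}

\begin{proof}
Each algebra has generators $e[h],f[h]$ for $h\in\C[G]$, and a Cartan current $\Psi$. After rescaling $f$, the commutator $[f[h'],e[h]]$ is the sum of the residues of $hh'\Psi$ against the invariant differential. Relation \eqref{Psi e} holds for a rational function $\gamma$ on $G$ with simple poles at the $\hat q_i$, simple zeros at their inverses, and no other zeros or poles. This function satisfies $\gamma(g)\gamma(g^{-1})=1$ and takes the value $-1$ at the identity.

The logarithmic modes of $\Psi$ and the gradings combine to give commuting operators $\Delta[g]$, for $g\in\C[G]$, with $[\Delta[g],e[h]]=e[gh]$ and $[\Delta[g],f[h]]=-f[gh]$. The triangular or circulant linear systems that define them are invertible, because $h_1h_2h_3\ne0$ in case (b) and no $q_i$ is a root of unity in cases (a) and (c).

These are the only properties used in Lemma \ref{L weight} and Section \ref{sec local}, where we now take the local coordinate given by the exponential map of $G$. So $\dim L(\psi)_\beta$ is the rank of the pairing of a local datum on $G$. Its integers $m(u,u')$ vanish between different cosets of $\Gamma$, and on each coset they agree with those for the algebra of Definition \ref{E def}. Now apply Lemma \ref{gauge}(1) and (3).
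\end{proof}

\section{Compatible Sequences From Rational Functions}

Theorem \ref{window} approximates $L(\psi)$ by a different DAHA module on each finite set of weights. We now assemble these approximations into one compatible sequence.

We first translate the construction of \cite{BW1} into our notation. The positive DAHA of \cite{BW1}, with its Cherednik elements inverted, is $\cD_n$. Our $\omega$ is the element called $\widetilde\pi$ there, and our $Y_i$ is $q^{-1}$ times the $Y_i$ used there. Put
\begin{gather*}
X_1=\omega T_{n-1}\cdots T_1,\qquad X_{i+1}=qT_i^{-1}X_iT_i^{-1},\qquad\pi=q^{1-n}Y_1T_1\cdots T_{n-1},\\
\theta_1=\pi T_{n-1}\cdots T_1,\qquad\theta_{i+1}=qT_i^{-1}\theta_iT_i^{-1}.
\end{gather*}
Then $\theta_i=T_{w_0}^{-1}Y_{n+1-i}T_{w_0}$, where $w_0$ is the longest element of $\fS_n$. So the $\theta_i$ commute, $Z$ is the ring of symmetric Laurent polynomials in them, and $\cD_n\epsilon=\C[X]\,\C[\theta^{\pm1}]\,\epsilon$.

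\begin{defn}[{\cite[\S3.3]{BW1}}]
A \term{compatible sequence} $C$ consists of graded $\cD_n$-modules $V^{(n)}$ and degree-preserving maps $\Pi:V^{(n+1)}\to V^{(n)}$. These maps must commute with $T_1,\dots,T_{n-1}$ and $X_1,\dots,X_n$, and satisfy $\Pi X_{n+1}=0$ and $\Pi\pi T_n=\pi\Pi$.
\end{defn}

Given the other conditions, the last one says that $\Pi$ commutes with $\theta_1,\dots,\theta_n$. We use two results of \cite{BW1}.
\begin{itemize}
\item A compatible sequence gives a $\bB$-module $\fL_\bullet(C)$, and $\fL_0(C)$ is the graded inverse limit of the spaces $\epsilon V^{(n)}$. The element $d_-z_1^md_+$ acts on $\epsilon V^{(n)}$ as
$$(q-1)[n]_q\,\epsilon\,(Y_1/t)^m\,\omega\,\epsilon=(q-1)e_m,$$
and $\Pi$ commutes with this action \cite[\S\S3.1, 3.3]{BW1}. For our modules the graded pieces are finite-dimensional, so $z_1$ is invertible and we may take any $m\in\Z$.
\item Suppose that $U^{(n)}$ are $\cA_n$-modules with maps $\kappa:U^{(n+1)}\to U^{(n)}$ which commute with $T_1,\dots,T_{n-1}$ and $\theta_1,\dots,\theta_n$. Then the induced modules $\C[X]\otimes U^{(n)}$ form a compatible sequence, in which $\Pi$ sets $X_{n+1}=0$ and applies $\kappa$ \cite[Proposition 4.2]{BW1}.
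\end{itemize}

\begin{thm}\label{compatible}
Let $D(\psi)\in\Z[\Gamma]$. There is a compatible sequence $C$ and a graded isomorphism $\fL_0(C)\cong L(\psi)$ under which $d_-z_1^md_+$ acts as $(q-1)e_m$ for all $m\in\Z$.
\end{thm}

\begin{proof}
We may assume that $A_R\ne0$, by adding a cancelling zero and pole. Choose $k_1<k_2<\cdots$ such that $k_R$ exceeds every $q$-exponent of $A_R$. Let $\eta_R$ be the multiset $\eta_0$ attached to $(A_R,k_R)$ by \eqref{far ends}. Then $\eta_R\subset\eta_{R+1}$. So there is a sequence $\xi_1,\xi_2,\dots$ in $\Gamma$ which has every $\eta_R$ as an initial segment.

Let $\mathfrak m_n\subset Z$ be the maximal ideal of the multiset $\{\xi_1,\dots,\xi_n\}$, and put
$$U^{(n)}=\cA_n\epsilon/\cA_n\epsilon\,\mathfrak m_n=\C[\theta_1^{\pm1},\dots,\theta_n^{\pm1}]/(\mathfrak m_n).$$
The substitution $\theta_{n+1}\mapsto\xi_{n+1}$ defines a map $\kappa:U^{(n+1)}\to U^{(n)}$ as above. We obtain a compatible sequence $\widetilde V^{(n)}=\cD_nv_n$, with $\epsilon v_n=v_n$ and $\Pi v_{n+1}=v_n$. By Lemma \ref{generation}, $\epsilon\widetilde V^{(n)}=\cF/J_n$, where $J_n\subset\cF$ is the annihilator of $v_n$. Since $\Pi$ commutes with the $e_m$, we have $J_{n+1}\subset J_n$.

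Let $J\subset\cF$ be the annihilator of the generator of $L(\psi)$. It is a graded left ideal, and it is stable under the derivations $\operatorname{ad}\Delta_m$. So $Jv_n$ is stable under $\cF$ and $Z$. Put $W^{(n)}=\cD_nJv_n$. Then $\epsilon W^{(n)}=Jv_n$ by Lemma \ref{generation}. The ring $\C[\theta_1^{\pm1},\dots,\theta_{n+1}^{\pm1}]$ is generated by $\theta_1^{\pm1},\dots,\theta_n^{\pm1}$ and $Z$, so
$$W^{(n+1)}=\C[X_1,\dots,X_{n+1}]\,\C[\theta_1^{\pm1},\dots,\theta_n^{\pm1}]\,Jv_{n+1}.$$
Hence $\Pi W^{(n+1)}\subset W^{(n)}$. The quotients $V^{(n)}=\widetilde V^{(n)}/W^{(n)}$ therefore form a compatible sequence $C$, with
$$\epsilon V^{(n)}=\cF/(J+J_n).$$

It remains to show that in each degree $m$ we have $J_n\subset J$ for all large $n$. Let $\Omega\subset\Gamma$ be a finite set containing the supports of all weights of $L(\psi)_m$. Choose $R$ so large that $\Omega\subset\Omega_{k_R}$ and $(1-\delta_{q_3})A_R=D(\psi)$ on $\Omega$. Let $V$ and $v$ be the module and vector of Theorem \ref{window} for $(A_R,k_R)$, and put $N=|\eta_R|$. The vector $v$ is fixed by $\epsilon$ and killed by $\mathfrak m_N$. So $v_N\mapsto v$ extends to a $\cD_N$-module map, and $J_Nv=0$.

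Now let $a\in J_N$ have degree $m$. By Proposition \ref{locality}, when $a$ is applied to the generator of $L(\psi)$, the component of weight $\beta$ vanishes for every $\beta\in\N[\Omega]$. There are no other weights in degree $m$, so $a\in J$. Thus $\epsilon V^{(n)}$ agrees with $\cF/J=L(\psi)$ in degree $m$ for all $n\ge N$.
\end{proof}

\begin{thebibliography}{FFJMM2}

\bibitem[Ara]{Ara} T. Arakawa, \textit{Representation theory of $W$-algebras}, Invent. Math. 169 (2007).

\bibitem[BW1]{BW1} M. Bechtloff Weising, \textit{Double Dyck path algebra representations from DAHA}, arXiv:2402.02843.

\bibitem[BW2]{BW2} M. Bechtloff Weising, \textit{Murnaghan-type representations for the positive elliptic Hall algebra}, arXiv:2405.00756.

\bibitem[BFM]{BFM} M. Bershtein, B. Feigin, G. Merzon, \textit{Plane partitions with a ``pit'': generating functions and representation theory}, Selecta Math. 24 (2018).

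\bibitem[BS]{BS} I. Burban, O. Schiffmann, \textit{On the Hall algebra of an elliptic curve, I}, Duke Math. J. 161 (2012).

\bibitem[CGM]{CGM} E. Carlsson, E. Gorsky, A. Mellit, \textit{The $\mathbb A_{q,t}$ algebra and parabolic flag Hilbert schemes}, Math. Ann. 376 (2020).

\bibitem[CM]{CM} E. Carlsson, A. Mellit, \textit{A proof of the shuffle conjecture}, J. Amer. Math. Soc. 31 (2018).

\bibitem[Che]{Che} I. Cherednik, \textit{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. 319, 2005.

\bibitem[CG]{CG} N. Chriss, V. Ginzburg, \textit{Representation theory and complex geometry}, Birkh\"auser, 1997, Chapter 8.

\bibitem[FFJMM1]{FFJMM1} B. Feigin, E. Feigin, M. Jimbo, T. Miwa, E. Mukhin, \textit{Quantum continuous $\gl_\infty$: semiinfinite construction of representations}, Kyoto J. Math. 51 (2011).

\bibitem[FFJMM2]{FFJMM2} B. Feigin, E. Feigin, M. Jimbo, T. Miwa, E. Mukhin, \textit{Quantum continuous $\gl_\infty$: tensor products of Fock modules and $W_n$-characters}, Kyoto J. Math. 51 (2011).

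\bibitem[FJMM1]{FJMM1} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, \textit{Quantum toroidal $\gl_1$-algebra: plane partitions}, Kyoto J. Math. 52 (2012).

\bibitem[FJMM2]{FJMM2} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, \textit{Representations of quantum toroidal $\gl_n$}, J. Algebra 380 (2013).

\bibitem[GTL]{GTL} S. Gautam, V. Toledano Laredo, \textit{Yangians, quantum loop algebras, and abelian difference equations}, J. Amer. Math. Soc. 29 (2016).

\bibitem[GGS1]{GGS1} N. Gonz\'alez, E. Gorsky, J. Simental, \textit{Calibrated representations of the double Dyck path algebra}, arXiv:2311.17653.

\bibitem[GGS2]{GGS2} N. Gonz\'alez, E. Gorsky, J. Simental, \textit{The elliptic Hall algebra and the double Dyck path algebra}, arXiv:2502.16113.

\bibitem[HJ]{HJ} D. Hernandez, M. Jimbo, \textit{Asymptotic representations and Drinfeld rational fractions}, Compos. Math. 148 (2012).

\bibitem[IW]{IW} B. Ion, D. Wu, \textit{The stable limit DAHA and the double Dyck path algebra}, arXiv:2011.12189.

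\bibitem[KN]{KN} R. Kodera, H. Nakajima, \textit{Quantized Coulomb branches of Jordan quiver gauge theories and cyclotomic rational Cherednik algebras}, Proc. Sympos. Pure Math. 98 (2018).

\bibitem[LM]{LM} E. Lapid, A. M\'inguez, \textit{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. 339 (2018).

\bibitem[Mik]{Miki} K. Miki, \textit{A $(q,\gamma)$ analog of the $W_{1+\infty}$ algebra}, J. Math. Phys. 48 (2007).

\bibitem[Nak]{Nak} H. Nakajima, \textit{Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras}, Ann. of Math. 160 (2004).

\bibitem[Neg]{Negut} A. Negu\c{t}, \textit{Category $\mathcal O$ for quantum loop algebras}, preprint, 2025.

\bibitem[SV1]{SV1} O. Schiffmann, E. Vasserot, \textit{The elliptic Hall algebra, Cherednik Hecke algebras and Macdonald polynomials}, Compos. Math. 147 (2011).

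\bibitem[SV2]{SV2} O. Schiffmann, E. Vasserot, \textit{Cherednik algebras, $W$-algebras and the equivariant cohomology of the moduli space of instantons on $\mathbb A^2$}, Publ. Math. IH\'ES 118 (2013).

\bibitem[Tsy]{Tsy} A. Tsymbaliuk, \textit{The affine Yangian of $\gl_1$ revisited}, Adv. Math. 304 (2017).

\bibitem[Web]{Web} B. Webster, \textit{Representation theory of the cyclotomic Cherednik algebra via the Dunkl-Opdam subalgebra}, New York J. Math. 25 (2019).

\bibitem[Wey]{Weyl} H. Weyl, \textit{The classical groups}, Princeton University Press, 1939.

\bibitem[Zel1]{Zel1} A. Zelevinsky, \textit{The $p$-adic analogue of the Kazhdan-Lusztig conjecture}, Funct. Anal. Appl. 15 (1981).

\bibitem[Zel2]{Zel2} A. Zelevinsky, \textit{Two remarks on graded nilpotent classes}, Russian Math. Surveys 40 (1985).

\end{thebibliography}

\end{document}
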